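\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathcal{E}}

\begin{document}
\title{Priorities and preferences without a trade-off:\\ A complete condition and how often it holds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A school district can respect both priorities and preferences exactly when the student-proposing deferred acceptance algorithm (DA) is efficient. Cantillon, Chen and Pereyra (2024) characterize these markets by a mutually best pairs condition, under the hypothesis that only one allocation respects priorities. We remove this hypothesis. With one more simplification rule, their condition becomes necessary and sufficient in every market, including markets with substitutable, capacity-filling choice rules. We also show that a single type of forbidden configuration determines whether DA stays efficient however students shorten their lists. Finally, we find the exact exponential rates at which the old and new conditions hold in uniformly random markets, for every school size and every fixed imbalance. With $m$ students and $m$ one-seat schools, the probabilities decay like $(0.658\ldots)^m$ and $(0.918\ldots)^m$. The uniqueness hypothesis therefore excludes all but an exponentially small share of these markets that have no trade-off.
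\medskip

\noindent\textit{Keywords:} Matching, envyfreeness, efficiency, mutually best pairs, random markets.
\medskip

\noindent\textit{JEL Codes:} C78, D47.
\end{abstract}

\section{Introduction}

School districts would like their assignments to be efficient for students and to respect the priorities they have announced. The two goals can be incompatible (Balinski and S\"onmez, 1999; Abdulkadiro\u{g}lu and S\"onmez, 2003). An allocation that respects priorities is called envyfree, and students unanimously rank the outcome of DA first among such allocations. The goals are therefore compatible precisely when DA is efficient. In which markets does this happen?

Cantillon, Chen and Pereyra (2024), henceforth CCP, answer part of this question. They cut each student's list below a school that the student is sure to obtain. They then ask whether students can be seated one at a time, each at their best remaining school and with enough priority to claim it. They call this the Generalized Mutually Best Pairs (GMBP) condition. Their main theorem says that it holds if and only if the market has a \emph{unique} envyfree allocation and that allocation is efficient. Markets in which DA is efficient but other envyfree allocations exist are left out, and it was not known how large this omission is.

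We close the gap and measure it. Our first result adds one rule to their procedure. When several students would each inherit a preferred seat if all of them gave up their guaranteed seats, we let them do so. The resulting Complete Mutually Best Pairs (CMBP) condition is necessary and sufficient for DA to be efficient (Proposition~\ref{main}). It does not require uniqueness, and it does not require schools to rank students in a single order, so it covers seat reserves.

Like GMBP, the condition is iterative. We show that no finite list of forbidden patterns can replace it (Proposition~\ref{hard}). A static condition does exist if efficiency must survive every shortening of students' lists. It is the absence of what we call an interrupted ring (Proposition~\ref{ring}).

Our last result, which takes most of the work, gives the exact exponential rates of both conditions in uniformly random markets (Proposition~\ref{rates}). When students outnumber seats by any fixed amount, including zero, requiring uniqueness lowers the rate exactly as much as adding one more applicant. GMBP then detects an exponentially small share of the markets in which DA is efficient. With a fixed positive number of spare seats, the two rates coincide.

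\textbf{Positioning within the literature.} Ergin (2002) identifies the priorities for which DA is efficient whatever the preferences, and Heo (2019) studies the reverse question. Joint conditions start with Eeckhout (2000) and include Salonen and Salonen (2018) and CCP. More recently, Iimura and Isogaya (2025) showed that the acyclicity condition of Gutin, Neary and Yeo (2023) suffices for efficiency.

The tools behind our first result are classical. The cycles we clear are the rotations of Irving and Leather (1986) and the stable improvement cycles of Erdil and Ergin (2008). Faenza and Zhang (2020) and Karzanov (2024) develop rotations for choice functions. Testing a given allocation for efficiency through its envy graph is also standard. Our contribution here is to show that these cycles are exactly what the procedure of CCP lacks. Our rings add capacities to the simultaneous cycles of Romero-Medina and Triossi (2013), and the idea of an interrupting student comes from Ergin's cycles.

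For random markets, Ortega, Ziegler, Arribillaga and Zhao (2024) prove that the probability that DA is efficient tends to zero, also with constant capacities. Pittel (2017) bounds by $\exp(-m^{1/6+o(1)})$ the probability of a related event, that some stable matching is exchange-stable on both sides. We know of no earlier determination of the rate for DA efficiency or for GMBP. Our proof conditions on cutoffs, in the spirit of the integral formula of Knuth (1997). It also uses a threshold construction familiar from epidemics and influence models (Sellke, 1983; Kempe, Kleinberg and Tardos, 2003).

Section~\ref{sec:model} sets up the model. Section~\ref{sec:cmbp} presents the condition and the characterization. Section~\ref{sec:env} turns from single markets to environments, and Section~\ref{sec:quant} to random markets. Section~\ref{sec:disc} discusses limitations. The Appendix proves Proposition~\ref{rates}.

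\section{Model}\label{sec:model}

A market $\E$ has a set $I$ of $n$ students and a set $S$ of $m$ schools. Student $i$ has a strict preference $\succ_i$ over $S$ and the outside option $\emptyset$. The schools preferred to $\emptyset$ form the student's \emph{list}, and $A_s$ is the set of students who list $s$.

School $s$ has capacity $q_s\ge1$ and a choice rule that selects $C_s(X)\subseteq X$ from every $X\subseteq I$. As in Kojima and Manea (2010), choice rules are
\begin{itemize}
\item \emph{capacity-filling}: $|C_s(X)|=\min\{|X|,q_s\}$;
\item \emph{substitutable}: if $i\in Y\subseteq X$ and $i\in C_s(X)$, then $i\in C_s(Y)$.
\end{itemize}
The model of CCP is the case in which $C_s$ selects the top $q_s$ students of a strict \emph{priority order}.

An allocation $\mu:I\to S\cup\{\emptyset\}$ gives each student a listed school or $\emptyset$, within capacities. It is \emph{efficient} if no other allocation is weakly preferred by every student. A pair $(i,s)$ \emph{blocks} $\mu$ if $s\succ_i\mu(i)$ and $i\in C_s(\mu^{-1}(s)\cup\{i\})$. An allocation with no blocking pair is \emph{envyfree}.

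DA yields an envyfree allocation that every student weakly prefers to every other envyfree allocation (Gale and Shapley, 1962; Roth and Sotomayor, 1990, Chapter 6). So at most one allocation is both envyfree and efficient, and it can only be the DA allocation.

Let $D_s(\mu)=\{i:s\succeq_i\mu(i)\}$. The \emph{envy graph} of $\mu$ has an arrow $s\to t$ whenever a student assigned to $s$ prefers $t$. An ordering of the students is \emph{serial} for $\mu$ if each student in turn receives their best option that still has a seat. We record two standard facts.

\begin{lemma}\label{basic}
(a) An allocation $\mu$ is envyfree if and only if $C_s(D_s(\mu))=\mu^{-1}(s)$ for all $s$.

(b) For envyfree $\mu$, the following are equivalent: $\mu$ is efficient; its envy graph is acyclic; it has a serial ordering.
\end{lemma}

\begin{proof}
(a) By substitutability, a student in $C_s(D_s(\mu))\setminus\mu^{-1}(s)$ blocks with $s$. So envyfreeness gives $C_s(D_s(\mu))\subseteq\mu^{-1}(s)$, and capacity-filling gives equality. Conversely, assume equality and let $s\succ_i\mu(i)$. Then $s$ is full and, by substitutability, chooses all its students from $\mu^{-1}(s)\cup\{i\}$. Hence $i$ does not block.

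(b) A cycle gives an improving exchange. If there is no cycle, order the schools so that arrows point to earlier schools. Take the students school by school, with the unassigned last. Every school that a student prefers is full and comes earlier, so the ordering is serial. Finally, given a serial ordering, the first student whose assignment differs in another allocation is worse off there.
\end{proof}

\section{The Complete Mutually Best Pairs condition}\label{sec:cmbp}

We begin with the definitions of CCP, written for choice rules. School $s$ is \emph{safe} for $i$ if $i\in C_s(A_s)$. A listed school is \emph{irrelevant} for $i$ if it is ranked below one of $i$'s safe schools. The \emph{simplified market} is obtained by deleting irrelevant schools from lists, and updating the sets $A_s$, until none is left.

\begin{definition}[\textbf{Sequential and generalized mutually best pairs}]
A market satisfies SMBP if some allocation $\mu$ has a serial ordering $i_1,\dots,i_n$ such that, whenever $\mu(i_t)=s$ is a school,
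\[
i_t\in C_s\big(\{i_l: l<t,\ \mu(i_l)=s\}\cup\{i_l: l\ge t,\ i_l\in A_s\}\big).
\]
It satisfies GMBP if its simplified market satisfies SMBP.\footnote{The pool shrinks as $t$ grows, so students seated earlier remain chosen. With priority orders, the display therefore says that $i_t$ ranks high enough among the remaining applicants to claim a remaining seat, as in CCP. A student whose listed schools are all full takes the outside option.}
\end{definition}

The next example shows what this procedure overlooks.

\begin{example}\label{ex}
Each school has one seat. Lists and priority orders are
\[
\begin{array}{lll} i_1:&s_1&s_2\\ i_2:&s_2&s_1\\ i_3:&s_1&s_3\end{array}
\hspace{50pt}
\begin{array}{llll} s_1:&i_2&i_1&i_3\\ s_2:&i_1&i_2\\ s_3:&i_3\end{array}
\]
Every student's safe school is their last one, so nothing is irrelevant. Nobody has top priority at their first choice, so GMBP fails. But $i_1$ is next in line for the safe seat of $i_2$, and conversely. If both drop their safe schools, both become safe at better ones. SMBP then holds with the pairs $(i_1,s_1)$, $(i_2,s_2)$, $(i_3,s_3)$.

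Suppose instead that $s_1$ ranks $i_2,i_3,i_1$. Now $i_3$ is next in line at $s_1$, and the argument fails. DA gives $(i_1,s_2)$, $(i_2,s_1)$, $(i_3,s_3)$, which is inefficient. $\square$
\end{example}

In a market without irrelevant schools, each student has at most one safe school, and it is last on their list. Let $\sigma(i)$ be this school, or $\emptyset$ if there is none. Since $\sigma^{-1}(s)=C_s(A_s)$, the map $\sigma$ is an allocation. We call it the \emph{safe allocation}.

\begin{definition}[\textbf{Replacement cycle}]
Consider a market without irrelevant schools. If $\sigma(i)=s$ and $|A_s|>q_s$, then $C_s(A_s\setminus\{i\})$ consists of $\sigma^{-1}(s)\setminus\{i\}$ and one more student. This student is the \emph{replacement} $r(i)$. A \emph{replacement cycle} is a cycle of the partial map $r$. It is \emph{cleared} when each of its students deletes their safe school.
\end{definition}

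With priority orders, $r(i)$ is simply the applicant in position $q_s+1$ at $i$'s safe school $s$.

\begin{definition}[\textbf{Complete mutually best pairs}]
Simplify the market. As long as there is a replacement cycle, clear one and simplify again. The result is the \emph{fully simplified market}. A market satisfies CMBP if its fully simplified market satisfies SMBP.
\end{definition}

Every step deletes a school from some list, so there are at most $nm$ steps. Parts (a) and (d) of the next lemma show that the result does not depend on the order in which cycles are cleared.

\begin{lemma}\label{safe}
Let $\E'$ be any market without irrelevant schools reached from $\E$ by this procedure. Let $A'_s$ be its applicant sets and $\sigma$ its safe allocation.
\begin{enumerate}
\item[(a)] $A'_s=D_s(\sigma)$ for all $s$, and $\sigma$ is envyfree in $\E$.
\item[(b)] $\E'$ satisfies SMBP if and only if $\sigma$ is efficient in $\E$.
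\item[(c)] If $\E'$ is the simplified market, all students weakly prefer every envyfree allocation of $\E$ to $\sigma$.
\item[(d)] If $\E'$ is fully simplified, $\sigma$ is the DA allocation of $\E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Lists are only cut from the bottom. We claim that a student whose list has been cut always has a safe school. By substitutability, a safe school stays safe as long as the student lists it. Deleting irrelevant schools preserves each student's best safe school. When a cycle is cleared, consider a member $j=r(i)$, and let $s$ be the school that $i$ deletes. Student $j$ lists $s$ and is not safe there, so $j$ keeps $s$. Since $j$ is chosen from the old applicant set without $i$, $j$ is also chosen from the new one. This proves the claim.

Each list in $\E'$ is therefore the original list down to $\sigma(i)$, or the whole list if $\sigma(i)=\emptyset$. Thus $A'_s=D_s(\sigma)$, and Lemma~\ref{basic}(a) applies.

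(b) By (a), an ordering is serial for $\sigma$ in $\E$ if and only if it is serial in $\E'$. If $\sigma$ is efficient, it has such an ordering. Each assigned student is safe at their school, so is chosen from every subset of its applicants containing them. SMBP follows.

Conversely, let $\mu$ and $i_1,\dots,i_n$ witness SMBP in $\E'$. Suppose that $\mu$ and $\sigma$ agree before $i_t$. Then $\sigma(i_t)$ is still available, so $s=\mu(i_t)$ is weakly better for $i_t$. If it were strictly better, $i_t$ would be chosen by $s$ from a pool containing $\sigma^{-1}(s)\cup\{i_t\}$, and would block $\sigma$. By induction $\mu=\sigma$. So $\sigma$ has a serial ordering and is efficient.

(c) Let $\mu$ be envyfree. Initially $D_s(\mu)\subseteq A_s$ for all $s$. Suppose these inclusions hold at some stage at which $s$ is safe for $i$. Then $\mu(i)\succeq_i s$, since otherwise $i\in C_s(D_s(\mu))\setminus\mu^{-1}(s)$. So $i$ deletes only schools below $\mu(i)$, and the inclusions persist. At the last stage we obtain $\mu(i)\succeq_i\sigma(i)$.

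(d) Let $\mu$ be the DA allocation. All students weakly prefer it to $\sigma$, so $D_s(\mu)\subseteq A'_s$. Capacity-filling gives $|\mu^{-1}(s)|\le|\sigma^{-1}(s)|$. Everyone assigned by $\sigma$ is also assigned by $\mu$. Hence the two allocations assign the same students, and the same number to each school.

Let $Z=\{i:\mu(i)\ne\sigma(i)\}$. If $i\in Z$, then $s=\sigma(i)$ is a school and $D_s(\mu)\subseteq A'_s\setminus\{i\}$. Under $\mu$, school $s$ admits someone outside $C_s(A'_s)$. So $|A'_s|>q_s$, and $j=r(i)$ exists, with $s\succ_j\sigma(j)$. If $j\notin Z$, then $j\in D_s(\mu)$, and substitutability gives $j\in C_s(D_s(\mu))=\mu^{-1}(s)$, a contradiction. Thus $r$ maps $Z$ into itself. Since there is no replacement cycle, $Z$ is empty.
\end{proof}

\begin{proposition}[\textbf{All markets without a trade-off}]\label{main}
Consider any market with substitutable, capacity-filling choice rules.
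\begin{enumerate}
\item[(i)] An envyfree and efficient allocation exists, or equivalently DA is efficient, if and only if CMBP holds.
\item[(ii)] GMBP holds if and only if there is a unique envyfree allocation and it is efficient. This is the case of CMBP in which no cycle is cleared.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) combines parts (b) and (d) of Lemma~\ref{safe}. By parts (b) and (c), GMBP holds if and only if the worst envyfree allocation is efficient. An efficient worst allocation is the only envyfree one, which gives the first claim in (ii). Clearing a cycle leads to a Pareto better safe allocation, so GMBP leaves no cycle to clear. If no cycle is cleared, the two conditions coincide by definition.
\end{proof}

With priority orders, the first sentence of (ii) is the main theorem of CCP (their Propositions 1 and 3).

Our procedure computes the DA allocation along the way, just as that of CCP computes the worst envyfree allocation. Could an exact condition be much simpler? We use the following results of Cook, Filmus and L\^e (2014). Stable marriage is complete for the complexity class $\mathsf{CC}$, which contains $\mathsf{NL}$. Deciding whether a given vertex is covered by the lexicographically first maximal matching of an ordered bipartite graph is $\mathsf{CC}$-complete under $\mathsf{AC}^0$ reductions.

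\begin{proposition}[\textbf{No finite list of patterns suffices}]\label{hard}
Deciding whether DA is efficient is $\mathsf{CC}$-hard, even with priority orders and unit capacities. In particular, no first-order condition on lists and priorities characterizes efficiency of DA.
\end{proposition}

\begin{proof}
Given an ordered bipartite graph and a vertex $j$, treat $j$'s side as students and the other side as schools. Everyone ranks their neighbors in the given order. DA then returns the lexicographically first maximal matching, and the order of the students is serial for it.

Add $i_1,i_2,s_1,s_2$ from Example~\ref{ex}. Append $s_1$ to the end of $j$'s list, and let $s_1$ rank $i_2,j,i_1$. If $j$ is covered, the two new students get their first choices and DA is efficient. Otherwise $j$ applies to $s_1$, DA assigns $i_1$ to $s_2$ and $i_2$ to $s_1$, and the outcome is inefficient. This is an $\mathsf{AC}^0$ reduction. First-order conditions can be checked in $\mathsf{AC}^0$, whereas parity lies in $\mathsf{NL}$ and not in $\mathsf{AC}^0$ (Furst, Saxe and Sipser, 1984).
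\end{proof}

\section{The CMBP condition in school choice environments}\label{sec:env}

From now on schools use priority orders. A district may know how families rank schools without knowing which schools each family will list. A \emph{submarket} of $\E$ is obtained by letting each student keep any subset of their list, in the same order. This includes removing students or schools. We ask when every submarket is free of a trade-off.

\begin{definition}[\textbf{Ring and interrupted ring}]
A \emph{ring} consists of distinct schools $s_1,\dots,s_\ell$ with $\ell\ge2$, distinct students $i_1,\dots,i_\ell$, and disjoint sets $N_t$ of $q_{s_t}-1$ further students. With indices taken modulo $\ell$, we require for each $t$ that
\begin{enumerate}
\item $s_{t+1}\succ_{i_t}s_t\succ_{i_t}\emptyset$;
\item all students in $N_t\cup\{i_t\}$ list $s_t$ and have higher priority there than $i_{t-1}$.
\end{enumerate}
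It is \emph{interrupted} if a student outside the ring lists some $s_t$ and ranks there below all of $N_t\cup\{i_t\}$ and above $i_{t-1}$.
\end{definition}

Both versions of Example~\ref{ex} contain a ring. Only the second contains an interrupted ring.

\begin{proposition}[\textbf{No trade-off in any submarket}]\label{ring}
(i) DA is efficient in every submarket of $\E$ if and only if $\E$ has no interrupted ring.

(ii) GMBP holds in every submarket of $\E$ if and only if $\E$ has no ring.
\end{proposition}

\begin{proof}
Given a ring, keep only the student--school pairs in its definition. Let $\mu$ seat $N_t\cup\{i_t\}$ at $s_t$, and let $\mu'$ move every $i_t$ to $s_{t+1}$. Then $\mu$ is envyfree and is dominated by $\mu'$, so GMBP fails. If $j$ interrupts the ring at $s_t$, keep the pair $(j,s_t)$ as well. Then $\mu$ is still envyfree, and $\mu'$ is the only allocation that dominates it. Since $(j,s_t)$ blocks $\mu'$, DA yields the inefficient allocation $\mu$.

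Conversely, suppose GMBP fails in a submarket. That submarket has an inefficient envyfree allocation $\mu$. If DA is inefficient there, take $\mu$ to be the DA allocation. Choose a shortest cycle $s_1\to\dots\to s_\ell\to s_1$ in the envy graph. Among the students at $s_t$ who prefer $s_{t+1}$, let $i_t$ have the highest priority at $s_{t+1}$. Let $N_t$ be the other students at $s_t$. Since $\mu$ is envyfree, this is a ring, which proves (ii).

If $\mu$ is the DA allocation, the improvement $\mu'$ has a blocking pair $(j,s)$. Student $j$ prefers $s$ to $\mu(j)$, so $s$ is full and $j$ ranks below all of $\mu^{-1}(s)$. Hence $s=s_t$ for some $t$, and $j$ ranks above $i_{t-1}$ there. By the choice of $i_{t-1}$, we have $\mu(j)\ne s_{t-1}$. Nor is $\mu(j)$ another school of the ring, since that would give a shorter cycle. So $j$ interrupts the ring.
\end{proof}

The proposition applies to any environment, that is, any set of markets, that is closed under taking submarkets. It allows arbitrary dependence between preferences and priorities. An Ergin cycle is an interrupted ring with two schools and with the requirements on preferences dropped. Ergin's theorem says that two schools suffice when preferences are unrestricted. With restricted preferences they do not, as a market consisting of one long interrupted ring shows. Part (ii) is close to the known link between simultaneous cycles and uniqueness. We state it to show that GMBP excludes all rings, while only interrupted ones matter for efficiency.

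CCP note that they know no generic environment in which GMBP always holds but SMBP does not. Part (ii) gives a simple one. If any two schools together have more seats than there are students, there is no ring, so GMBP holds for all preferences and priorities. SMBP can still fail. Take three students with complete lists and three two-seat schools, and let each student have a different first choice and the lowest priority at it.

\section{Quantification}\label{sec:quant}

CCP compare conditions by simulating markets with as many students as seats. We make the comparison exactly in the purely idiosyncratic case. Fix an integer $q\ge1$ and an integer $k$ of either sign. There are $m$ schools with $q$ seats each and $n=qm+k$ students. Every student lists every school. All preference and priority orders are independent and uniformly random.

For an integer $\kappa\ge0$, let
\[
G(v)=\int_0^1 e^{bv}\,q(1-b)^{q-1}b^\kappa\,db,\qquad g(v)=G'(v)^{1/(q+1)}.
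\]
The Appendix shows that there are unique numbers $0<v_1<v_0$ satisfying
\begin{equation}\label{roots}
G(v_1)=v_1G'(v_1),\qquad (q+1)g(v_0)=v_1g(v_1)+\int_{v_1}^{v_0}g(v)\,dv.
\end{equation}
Define
\[
\rho(q,\kappa)=\frac{(q+1)^{q+1}}{q!}\,G'(v_0)\,e^{-v_0}.
\]

\begin{proposition}[\textbf{Exact rates}]\label{rates}
As $m\to\infty$,
\begin{align*}
\Pr(\text{DA is efficient})^{1/m}=\Pr(\mathrm{CMBP})^{1/m}&\longrightarrow\rho(q,\max\{k,0\}),\\
\Pr(\mathrm{GMBP})^{1/m}&\longrightarrow\rho(q,\max\{k+1,0\}).
\end{align*}
Moreover, $1>\rho(q,0)>\rho(q,1)>\rho(q,2)>\dots>0$. In particular, for every $k\ge0$, the probability of GMBP conditional on DA being efficient is exponentially small in $m$.
\end{proposition}

\begin{table}[ht]
\centering
\caption{Limits of $m$-th roots of probabilities, one-seat schools}\label{tab}
\begin{tabular}{lccc}
\toprule
Students minus seats & CMBP & GMBP & GMBP given CMBP\\
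\midrule
$k\le-1$ & 0.918 & 0.918 & 1\\
$k=0$ & 0.918 & 0.658 & 0.717\\
$k=1$ & 0.658 & 0.531 & 0.807\\
\bottomrule
\end{tabular}

\smallskip
{\footnotesize\textbf{Notes:} Rounded values from numerical solutions of \eqref{roots}. The proofs do not use them.}
\end{table}

The shift from $k$ to $k+1$, visible in Table~\ref{tab}, has a simple explanation. When there is no spare seat, uniqueness forces some assigned student to be below the cutoff of every other school. To the rest of the market, this student looks like one more unassigned applicant. The proof shows that uniqueness has no further exponential cost. With a spare seat, no such student is needed.

\section{Discussion}\label{sec:disc}

Mutually best pairs account for every market without a trade-off, once students can give up safe seats jointly as well as individually. Proposition~\ref{rates} shows that the joint step matters. In large random markets with a fixed shortage of seats, or none, almost every market without a trade-off has several envyfree allocations. A district in such a market attains both goals with the student-proposing algorithm, but not with the school-proposing one run on true preferences.

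Our results have limits. The rates concern independent uniform orders and fixed imbalance. They are consistent with the simulations of CCP, in which GMBP does well when preferences and priorities are strongly correlated. We have not treated ties in priorities, except after they are broken. Nor have we characterized the markets in which DA coincides with top trading cycles.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Abdulkadiro\u{g}lu, A. and T. S\"onmez (2003). School choice: A mechanism design approach. \emph{American Economic Review} 93.

Balinski, M. and T. S\"onmez (1999). A tale of two mechanisms: Student placement. \emph{Journal of Economic Theory} 84.

Cantillon, E., L. Chen and J. S. Pereyra (2024). Respecting priorities versus respecting preferences in school choice: When is there a trade-off? \emph{Games and Economic Behavior} 148, 82--96. arXiv:2212.02881.

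Cook, S., Y. Filmus and D. T. M. L\^e (2014). The complexity of the comparator circuit value problem. \emph{ACM Transactions on Computation Theory} 6.

Eeckhout, J. (2000). On the uniqueness of stable marriage matchings. \emph{Economics Letters} 69.

Erdil, A. and H. Ergin (2008). What's the matter with tie-breaking? \emph{American Economic Review} 98.

Ergin, H. (2002). Efficient resource allocation on the basis of priorities. \emph{Econometrica} 70.

Faenza, Y. and X. Zhang (2020). Affinely representable lattices, stable matchings, and choice functions. arXiv:2011.06763.

Furst, M., J. Saxe and M. Sipser (1984). Parity, circuits, and the polynomial-time hierarchy. \emph{Mathematical Systems Theory} 17.

Gale, D. and L. Shapley (1962). College admissions and the stability of marriage. \emph{American Mathematical Monthly} 69.

Gutin, G., P. Neary and A. Yeo (2023). Unique stable matchings. \emph{Games and Economic Behavior} 141.

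Heo, E. J. (2019). Preference profiles for efficiency, fairness, and consistency in school choice problems. \emph{International Journal of Game Theory} 48.

Iimura, T. and R. Isogaya (2025). Efficient stable matching in school choice. Research Paper 57, Tokyo Metropolitan University.

Irving, R. and P. Leather (1986). The complexity of counting stable marriages. \emph{SIAM Journal on Computing} 15.

Karzanov, A. (2024). Stable matchings, choice functions, and linear orders. arXiv:2408.17067.

Kempe, D., J. Kleinberg and \'E. Tardos (2003). Maximizing the spread of influence through a social network. \emph{Proceedings of KDD}.

Knuth, D. (1997). \emph{Stable Marriage and Its Relation to Other Combinatorial Problems}. AMS.

Kojima, F. and M. Manea (2010). Axioms for deferred acceptance. \emph{Econometrica} 78.

Ortega, J., G. Ziegler, R. P. Arribillaga and G. Zhao (2024). The large and likely inefficiency of stable matching mechanisms. arXiv:2407.19831.

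Pittel, B. (2017). On random exchange-stable matchings. arXiv:1707.01540.

Romero-Medina, A. and M. Triossi (2013). Acyclicity and singleton cores in matching markets. \emph{Economics Letters} 118.

Roth, A. (1986). On the allocation of residents to rural hospitals. \emph{Econometrica} 54.

Roth, A. and M. Sotomayor (1990). \emph{Two-Sided Matching}. Cambridge University Press.

Salonen, H. and M. Salonen (2018). Mutually best matches. \emph{Mathematical Social Sciences} 91.

Sellke, T. (1983). On the asymptotic distribution of the size of a stochastic epidemic. \emph{Journal of Applied Probability} 20.
\par}

\section*{Appendix: Proof of Proposition~\ref{rates}}

Generate preferences from independent uniform distances in $[0,1]$, with smaller distances better. Generate priorities from independent uniform scores in $[0,1]$, with larger scores better.

Fix an allocation $\mu$. The \emph{marginal student} of a full school $s$ is its student with the lowest score. That score is the \emph{cutoff} $b_s$. Cutoffs are independent, with density $q(1-b)^{q-1}$. A student not assigned to $s$ is \emph{eligible} there if their score exceeds $b_s$ or if $s$ has an empty seat. So $\mu$ is envyfree exactly when nobody prefers a school at which they are eligible. Write
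\[
\nu(db)=q(1-b)^{q-1}b^\kappa\,db,\qquad b(T)=\sum_{t\in T}b_t,\qquad \alpha=\frac{q^qe^{-q}}{q!}.
\]

The events ``$\mu$ is envyfree and efficient'' are disjoint for different $\mu$. Only allocations that fill $\min\{n,qm\}$ seats can be envyfree. Up to factors polynomial in $m$, their number is $(qm)!/q!^m$, and hence equals
\begin{equation}\label{count}
m^{qm}\alpha^m e^{o(m)}.
\end{equation}
The same estimate holds if we prescribe the number of empty seats at each school.

\subsection*{Step 1: An exact formula}

Let $W_m(\kappa)$ be the probability that a fixed allocation, which fills $m$ schools and leaves $\kappa$ students unassigned, is envyfree and efficient.

Condition on the cutoffs. Consider an assigned student and a set $T$ of other full schools. Let $f(T)$ be the probability that every school the student prefers lies in $T$ and that the student is ineligible at each school they prefer. Integrating over the distance $x$ to the student's own school gives
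\begin{equation}\label{f}
f(T)=\int_0^1(1-x)^{m-1-|T|}\prod_{t\in T}\big(1-x(1-b_t)\big)\,dx.
\end{equation}
The function $f$ is increasing in $T$. Since $1-y\le e^{-y}$,
\begin{equation}\label{fup}
f(T)\le\min\Big\{\frac1{m-|T|},\ \frac1{m-1-b(T)}\Big\}.
\end{equation}

For $u\in\mathbb R_+^m$, write $T_s=\{t:u_t<u_s\}$. We claim that
\begin{equation}\label{exact}
W_m(\kappa)=\int \mathbf 1\{u_s\le f(T_s)^q\text{ for all }s\}\prod_s du_s\,\nu(db_s).
\end{equation}
The unassigned students must be ineligible everywhere, which accounts for the factors $b_s^\kappa$.

Call a school \emph{valid} if none of its students prefers a school at which they are eligible. Given the cutoffs, validity and outgoing envy arrows are independent across schools. A school outside $T$ is valid and has all its arrows in $T$ with probability $F(T)=f(T)^q$.

Put $B_0=\emptyset$, and let $B_{r+1}$ be the set of valid schools whose arrows all lie in $B_r$. These sets increase. They reach $S$ exactly when all schools are valid and the envy graph is acyclic. A given chain $B_0\subsetneq\dots\subsetneq B_p=S$ occurs with probability
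\[
\prod_{r=0}^{p-1}\big(F(B_r)-F(B_{r-1})\big)^{|B_{r+1}\setminus B_r|},\qquad F(B_{-1}):=0.
\]
The chain has the same probability if we instead draw independent uniform $u_s\in[0,1]$ and put $B_{r+1}=\{s:u_s\le F(B_r)\}$. This second process adds schools in increasing order of $u_s$. It reaches $S$ exactly when $u_s\le F(T_s)$ for all $s$, apart from ties of probability zero. Lemma~\ref{basic}(b) now gives \eqref{exact}.

\subsection*{Step 2: A variational problem}

Let $u_0=(1+1/q)^q$, and define
\[
H(u)=\begin{cases}u\,q^q/(q+1)^{q+1}&\text{if }0\le u\le u_0,\\ 1-u^{-1/q}&\text{if }u\ge u_0.\end{cases}
\]
The linear piece is tangent to $1-u^{-1/q}$ at $u_0$. So $H$ is concave and continuously differentiable, and $H(u)\ge1-u^{-1/q}$ for all $u>0$. For $U\ge u_0$, let
\begin{equation}\label{R}
R(U)=\min_{v}\Big\{\ln\int_0^U G(v(u))\,du-\int_0^U v(u)H'(u)\,du\Big\},
\end{equation}
where $v$ ranges over bounded measurable nonnegative functions.

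\begin{lemma}\label{var}
For every $U$, the minimum is attained by a continuous nonincreasing $v$ that is constant on $[0,u_0]$. The function $R$ attains its maximum $R_*$ at some $U_*>u_0$. For the minimizer $v$ at $U_*$ there is $z>0$ with
\begin{equation}\label{foc}
z\int_0^{U_*}G(v(u))\,du=1,\qquad zG'(v(u))=H'(u)\quad\text{on }[0,U_*].
\end{equation}
Moreover, $\alpha e^{R_*}=\rho(q,\kappa)$. This number lies in $(0,1)$ and strictly decreases with $\kappa$.
\end{lemma}

\begin{proof}
\emph{The minimizer.} Let $\Psi(z,u)=\min_{v\ge0}\{zG(v)-vH'(u)\}$, attained at $v_z(u)$. Thus $v_z(u)=0$ if $zG'(0)\ge H'(u)$, and otherwise $zG'(v_z(u))=H'(u)$. Since $\ln X=\min_{z>0}\{zX-\ln z-1\}$,
\[
R(U)=\min_{z>0}\Big\{\int_0^U\Psi(z,u)\,du-\ln z-1\Big\}.
\]
The derivative of the expression in braces has the sign of $z\int_0^UG(v_z)\,du-1$. The ratio $G'/G$ strictly increases to $1$, and $zG(v_z)=H'\cdot(G/G')(v_z)$ wherever $v_z>0$. It follows that $z\int_0^UG(v_z)\,du$ increases continuously and strictly with $z$, from $H(U)<1$ to infinity. So there is a unique minimizer $z(U)$, and it is continuous in $U$. The function $v_{z(U)}$ has the stated properties. By the envelope theorem, $R'(U)=\Psi(z(U),U)$.

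\emph{An interior maximum.} We have $G'(0)/G(0)=(\kappa+1)/(\kappa+q+1)\ge1/(q+1)$. So at $U=u_0$ the solution is $v\equiv0$ and $z=1/(u_0G(0))$. This gives $R(u_0)=\ln(u_0G(0))$ and $R'(u_0)=1/u_0>0$.

Next, for $v>0$,
\begin{equation}\label{Gup}
G(v)<q\,e^v\int_0^\infty y^{q-1}e^{-vy}\,dy=q!\,e^v/v^q.
\end{equation}
Insert $v(u)=U^{1/q}+2\ln(U/\max\{u,1\})$ in \eqref{R}. By \eqref{Gup}, the first term is at most $U^{1/q}+\ln U+O(1)$. The subtracted integral is at least $U^{1/q}+2\ln U-O(1)$. Hence $R(U)\to-\infty$, and the maximum is attained at some $U_*>u_0$.

\emph{The value.} Let $z=z(U_*)$, $v=v_z$, $v_1=v(U_*)$ and $v_0=v(0)$. The condition $\Psi(z,U_*)=0$ reads $zG(v_1)=v_1H'(U_*)$, so $v_1>0$. This yields \eqref{foc}, the inequality $v_0>v_1$, and $G(v_1)=v_1G'(v_1)$. The last equation has a unique positive root because $vG'-G$ strictly increases.

Put $c=(qz)^{1/(q+1)}$. On $[u_0,U_*]$, \eqref{foc} gives
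\[
1-H(u)=u^{-1/q}=c\,g(v(u)),\qquad zu\,G'(v(u))=c\,g(v(u))/q.
\]
In particular, $c\,g(v_0)=q/(q+1)$. Write $\Lambda=v_1g(v_1)+\int_{v_1}^{v_0}g$, and regard $u$ as a function of $v\in[v_1,v_0]$. Integration by parts gives
\begin{align*}
1=z\int_0^{U_*}G(v(u))\,du&=zU_*G(v_1)+\int_{v_1}^{v_0}zu\,G'(v)\,dv=c\Lambda/q,\\
\int_0^{U_*}v(u)H'(u)\,du&=v_1H(U_*)+\int_{v_1}^{v_0}H(u)\,dv=v_0-c\Lambda=v_0-q.
\end{align*}
The first line shows that $\Lambda=(q+1)g(v_0)$, which is the second equation in \eqref{roots}. Its root is unique, since the derivative of $\Lambda-(q+1)g(v_0)$ in $v_0$ is $g(1-G''/G')>0$. The second line shows that $e^{R_*}=e^{q-v_0}/z$. Since $zG'(v_0)=q^q/(q+1)^{q+1}$, we get $\alpha e^{R_*}=\rho(q,\kappa)$.

\emph{Comparisons.} Inserting the constant $v=qU^{1/q}$ in \eqref{R} and using \eqref{Gup} gives $R(U)<-\ln\alpha$ for every $U$. Raising $\kappa$ strictly lowers $G$ everywhere, and so strictly lowers each $R(U)$. Both strict inequalities pass to the maximum, because it is attained.
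\end{proof}

\subsection*{Step 3: Upper bounds}

We first show that
\begin{equation}\label{Wup}
W_m(\kappa)\le m^{-qm}e^{mR_*+o(m)}.
\end{equation}
In \eqref{exact}, multiply all $u_s$ by $m^q$, which produces the factor $m^{-qm}$. Let $\bar u=\max_su_s$ and $\beta(u)=\sum_{s:u_s<u}b_s$. By \eqref{fup}, the $t$-th largest $u_s$ is at most $(m/t)^q$, and $\beta(u_s)\ge m(1-u_s^{-1/q})-1$ for every $s$. Applying the latter to the smallest $u_s\ge u$ gives
\begin{equation}\label{constraint}
\beta(u)\ge mH(u)-1\qquad(u_0\le u\le\bar u).
\end{equation}
We bound the measure of three classes of points.

\emph{Small $\bar u$.} Points with $\bar u\le u_0$ have measure at most $(u_0G(0))^m=e^{mR(u_0)}$.

\emph{Large $\bar u$.} Fix $L>u_0$. If $\bar u\ge L$, then $\sum_s(1-b_s)\le mL^{-1/q}+1$. For large $m$, such vectors $b$ have measure at most $(2eqL^{-1/q})^m$, by the volume of a simplex. Since $\int_0^\infty(1+u)^{-2}du=1$, the admissible vectors $u$ have volume at most
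\[
\prod_{t=1}^m\big(1+(m/t)^q\big)^2\le(2e^q)^{2m}.
\]
Choose $L$ so large that the product of these two bounds is below $e^{mR_*}$.

\emph{Intermediate $\bar u$.} Cover $[u_0,L]$ by finitely many intervals $[U,U+\delta]$ with $U\ge u_0$. Suppose $\bar u\in[U,U+\delta]$. Let $v$ minimize \eqref{R} at $U$, and extend it as a constant beyond $U$. By \eqref{constraint} and integration by parts,
\[
\sum_sb_sv(u_s)\ge v(U)\beta(U)+\int_{u_0}^U\beta\,d(-v)\ge m\int_0^UvH'\,du-v(0).
\]
By the exponential Markov inequality, these points have measure at most
\[
e^{v(0)-m\int_0^UvH'}\Big(\int_0^{U+\delta}G(v)\,du\Big)^m\le e^{v(0)}(1+\delta)^me^{mR(U)}.
\]
Letting $\delta\to0$ after $m\to\infty$ proves \eqref{Wup}.

If $k\ge0$, then \eqref{count} and \eqref{Wup} with $\kappa=k$ give the upper bound for CMBP. If $k<0$, restrict each allocation to its full schools, of which there are at least $m-|k|$, and their students. The restriction preserves envyfreeness and acyclicity, so \eqref{Wup} applies with $\kappa=0$. This bounds the probability of CMBP, and therefore also that of GMBP.

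It remains to bound GMBP for $k\ge0$. Run school-proposing DA one offer at a time. It stops as soon as $qm$ students hold offers. The last offer thus goes to a student who has received no other, and this student is ineligible at every other school. Under GMBP, the outcome is envyfree and efficient. Remove that student's school and its other $q-1$ students, and regard the student as unassigned. The remaining allocation is envyfree and efficient, with $m-1$ schools and $k+1$ unassigned students. For a given allocation and a given student, this has probability $W_{m-1}(k+1)$. A union bound, \eqref{count} and \eqref{Wup} give the claimed upper bound.

\subsection*{Step 4: A lower bound for the integral}

Take $z$, $v$ and $U_*$ from Lemma~\ref{var}. Put $\gamma=U_*^{-1/q}/3$, so that $H(U_*)=1-3\gamma$. Consider $M=m-O(1)$ full schools, which we call \emph{ordinary}.

Call their students \emph{orderly} if the following hold:
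\begin{itemize}
\item each prefers at most $\gamma m$ schools to their own, all of them ordinary, and is ineligible at each;
\item the envy graph on the ordinary schools is acyclic;
\item the ordinary cutoffs sum to at most $(1-2\gamma)m$.
\end{itemize}
Let $V$ be the probability that they are orderly and that $\kappa$ specified other students are ineligible at all ordinary schools. We show that
\begin{equation}\label{Vlow}
V\ge m^{-qm}e^{mR_*-o(m)}.
\end{equation}

Define $\tilde f(T)$ like $f(T)$, but also require the student to prefer at most $\gamma m$ schools. The proof of \eqref{exact} expresses $V$ as the same integral over the $M$ ordinary schools, with $\tilde f$ in place of $f$ and with the restriction on the sum of cutoffs.

In \eqref{f}, keep only $x\le m^{-1/2}$ and use $1-x(1-b)\ge(1-x)^{1-b}$. For such $x$, the probability of preferring more than $\gamma m$ schools is at most $2^mm^{-\gamma m/2}$. Hence, uniformly for $b(T)\le(1-2\gamma)m$,
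\begin{equation}\label{flow}
\tilde f(T)\ge\int_0^{m^{-1/2}}(1-x)^{m-1-b(T)}dx-2^mm^{-\gamma m/2}=\frac{1-o(1)}{m-b(T)}.
\end{equation}

Draw $M$ independent points $(u_s,b_s)$ from $ze^{bv(u)}\,du\,\nu(db)$ on $[0,U_*]\times[0,1]$. By \eqref{foc}, this is a probability measure, and the mean of $b_s\mathbf 1\{u_s<u\}$ is $H(u)$. Fix $\varepsilon\in(0,\gamma)$. The law of large numbers holds uniformly in $u$, by monotonicity. So with probability tending to one,
\[
\sup_{0\le u\le U_*}|\beta(u)/m-H(u)|\le\varepsilon,\qquad \sum_sb_sv(u_s)\le m\Big(\int_0^{U_*}vH'+\varepsilon\Big).
\]
Under $\prod_sdu_s\,\nu(db_s)$, the set of these configurations therefore has measure at least
\[
\tfrac12z^{-M}e^{-m\int_0^{U_*} vH'-m\varepsilon}=e^{m(R_*-\varepsilon)+O(1)}.
\]

On this set the cutoffs sum to at most $(1-2\gamma)m$, and
\[
1-b(T_s)/m\le u_s^{-1/q}+\varepsilon\le(1+\varepsilon U_*^{1/q})\,u_s^{-1/q}.
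\]
Let $\theta=\big((1-\varepsilon)/(1+\varepsilon U_*^{1/q})\big)^q$. By \eqref{flow}, $\theta m^{-q}u_s\le\tilde f(T_s)^q$ for all $s$ once $m$ is large. Scaling every $u_s$ by $\theta m^{-q}$ thus maps the set into the domain of the integral for $V$. Its measure is multiplied by $(\theta m^{-q})^M$. Letting $\varepsilon\to0$ proves \eqref{Vlow}.

For $k\ge0$, take $M=m$ and $\kappa=k$. Then \eqref{count} and \eqref{Vlow} give the lower bound for CMBP.

\subsection*{Step 5: The cost of uniqueness}

We finish with the lower bound for GMBP, with $\kappa=\max\{k+1,0\}$. For $k<0$, it also gives the lower bound for CMBP. Fix $\mu$ and designate some \emph{special} schools as follows. All other schools are ordinary.
\begin{itemize}
\item If $k<0$, take $\mu$ with $|k|$ special schools, each with one empty seat.
\item If $k\ge0$, take one special school, and one of its students, $i^*$. Require its priority order to end with $i^*$ followed by the $k$ unassigned students. These $k+1$ students are the specified students of Step 4.
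\end{itemize}
In both cases, require the students of each special school to rank it first. These requirements have probability at least $m^{-O(1)}$ and are independent of the event in Step 4. Together with that event, they make $\mu$ envyfree and efficient. They also make every student of an ordinary school eligible at every special school.

Let each ordinary school $s$ \emph{point} to the best school, below $s$ on its marginal student's list, at which that student is eligible.

\emph{If the pointers have no cycle, $\mu$ is the only envyfree allocation.} We use the rural hospitals theorem (Roth, 1986). All envyfree allocations assign the same students, and the same number to each school. A school with an empty seat receives the same students in all of them.

Let $\mu'\ne\mu$ be envyfree, and let $Z$ be the set of schools whose intake differs. These schools are full, and all students weakly prefer $\mu$. Each $s\in Z$ loses a student, who is then worse off. So everyone at $s$ under $\mu'$ outranks that student and has a score above $b_s$. In particular, the marginal student $i$ of $s$ leaves. Student $i$ moves to a less preferred school in $Z$, at which $i$ was eligible under $\mu$.

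This is impossible for $i^*$, so every school in $Z$ is ordinary. The school to which $s$ points is either $\mu'(i)$ or one that $i$ prefers to $\mu'(i)$. In the second case its intake must change, or $i$ would block $\mu'$. So pointers from $Z$ stay in $Z$, and they contain a cycle. This proves the claim.

\emph{The pointers have no cycle with probability at least $m^{-4/\gamma}$.} Condition on the requirements above, the cutoffs and the identities of the marginal students. Condition also on the set of schools that each student of an ordinary school prefers, and on their ineligibility there. Fix any such data for which the event in Step 4 holds.

The rest of each marginal student's list is then in uniformly random order. Eligibility at the ordinary schools $t$ on it is independent, with probabilities $1-b_t$. Thus pointers are independent, and each is uniform on the eligible schools below the student's own.

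Let $X$ count the eligible ordinary schools among these. For large $m$,
\[
\mathbb EX\ge M-(1-2\gamma)m-\gamma m-1\ge\gamma m/2.
\]
Since a special school is always eligible, a given school is pointed to with probability at most
\[
\mathbb E\frac1{1+X}=\int_0^1\mathbb E\,y^X\,dy\le\int_0^1e^{-(1-y)\mathbb EX}\,dy\le\frac2{\gamma m}.
\]
Some special school is pointed to with probability at least $1/m$.

Let $Q$ be the matrix of pointer probabilities between ordinary schools. Its entries are at most $2/(\gamma m)$ and its row sums are at most $1-1/m$. Hence $\operatorname{tr}Q^\ell\le(2/\gamma)(1-1/m)^{\ell-1}$. Distinct cycles of pointers are disjoint, so inclusion--exclusion gives
\[
\Pr(\text{no cycle})=\det(\mathrm{Id}-Q)=\exp\Big(-\sum_{\ell\ge1}\frac{\operatorname{tr}Q^\ell}{\ell}\Big)\ge m^{-4/\gamma}.
\]

So $\mu$ is efficient and is the unique envyfree allocation with probability at least $m^{-O(1)}V$. Summing over $\mu$, and using \eqref{count}, \eqref{Vlow}, Lemma~\ref{var} and Proposition~\ref{main}(ii), gives
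\[
\Pr(\mathrm{GMBP})\ge\rho(q,\max\{k+1,0\})^m\,e^{-o(m)}.
\]
This matches Step 3 and completes the proof. \qed

\end{document}
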